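\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Large time behavior with mean curvature diffusion]
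{Large time behavior\\ of Hamilton--Jacobi equations\\ with mean curvature diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large time convergence, in every dimension, for periodic Hamilton--Jacobi equations whose diffusion is the level-set mean curvature operator. Apart from regularity and coercivity, we ask that the Hamiltonian be either strictly convex along lines through the origin, or the sum of a homogeneous driving term and a source. The second class contains the periodic birth and spread equation of crystal growth with an arbitrary smooth source. The proof rests on a strong maximum principle for the contact set of two Lipschitz solutions, which remains valid where the gradient vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with viscosity solutions of
\begin{equation}\label{eq}
u_t+H(x,Du)=|Du|\Div\Big(\frac{Du}{|Du|}\Big)\qquad\text{in }\T^n\times(0,\infty),
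\end{equation}
where $\T^n=\R^n/\Z^n$, $n\ge2$, and $H:\T^n\times\R^n\to\R$ is a given Hamiltonian. The right hand side equals $\tr(A(Du)D^2u)$ with $A(p)=I-p\otimes p/|p|^2$. This diffusion is degenerate at every point, depends on the solution, and is singular at $p=0$. The best known example is, after a change of sign, the \textit{birth and spread equation}
\begin{equation}\label{eq:bs}
u_t=\Big(\Div\Big(\frac{Du}{|Du|}\Big)+b(x)\Big)|Du|+f_0(x).
\end{equation}
Here $u$ is the height of a crystal, new layers nucleate at the rate $f_0$, and their edges move by mean curvature with driving force $b$. See \cite{GMT1,GMOT}.

We show that
\begin{equation}\label{lt}
\|u(\cdot,t)-(v-ct)\|_{L^\infty(\T^n)}\to0\quad\text{as }t\to\infty
\end{equation}
for some solution $(v,c)$ of the \textit{ergodic problem}
\begin{equation}\label{eq:erg}
H(x,Dv)=|Dv|\Div\Big(\frac{Dv}{|Dv|}\Big)+c\qquad\text{in }\T^n.
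\end{equation}
Problems of the form \eqref{eq:erg} were solved by Lions and Souganidis \cite{LS} under a coercivity condition. This gives the boundedness of $u+ct$, but does not exclude persistent oscillations in time.

For first order equations, convergence was proved by Namah and Roquejoffre \cite{NR}, Fathi \cite{F}, Barles and Souganidis \cite{BS1}, Davini and Siconolfi \cite{DS}, and Ishii \cite{I}. For uniformly parabolic equations it follows from the strong maximum principle \cite{BS2}. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} treated uniformly convex Hamiltonians with a degenerate linear diffusion $\tr(A(x)D^2u)$ by the nonlinear adjoint method. Ley and Nguyen \cite{LN} treated some equations of Bellman type. In these degenerate results the diffusion does not depend on $Du$, and convexity is used to compare $u$ with a stationary solution. The operator in \eqref{eq} is not convex in $(Du,D^2u)$, however convex $H$ may be.

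Equations with mean curvature terms are listed among the open directions in \cite{LMT}. The convergence question for \eqref{eq:bs} was raised by Giga \cite{Gi}, in the whole space. There Giga, Mitake and Tran \cite{GMT2} proved convergence for radial data, and for zero initial data under geometric conditions on the maximum set of the source. Without a source, \eqref{eq:bs} has a Lyapunov function, which gives convergence for the Neumann problem \cite{JKMT}; see also \cite{GOS}. Forced flows of graphs are studied in \cite{CN}, and a cutoff curvature G-equation with a source in \cite{Ca}. To our knowledge, \eqref{lt} for a general smooth $V$ is not in the literature even for $H=|p|^2+V(x)$ or $H=|p|+V(x)$.

\subsection{Key Ideas}
Suppose that $c=0$ and that \eqref{lt} fails. Then a limit $u$ of time translates of the solution oscillates in time. For each small $E>0$, sliding $u$ along its own time translates produces a contact set $K$ on which, in a weak sense, $u_t=E$.

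If $u$ were smooth and $Du\ne0$, the strong maximum principle would show that each time slice of $K$ consists of whole components of level surfaces of $u$. We prove a substitute which needs no regularity of these surfaces:
\begin{equation}\label{eq:g}
g:=u\ \text{ on }K,\qquad g:=+\infty\ \text{ outside }K
\end{equation}
is again a supersolution. We then touch $g$ from below by another translate of $u$, whose time derivative at the contact is $E'<0$. The two functions share level surfaces, hence their mean curvature, and their gradients are parallel. Thus only the behavior of $H$ along lines through the origin matters, and convexity along these lines leads to a contradiction with $E'<0<E$.

The main difficulty is at the points of $K$ where $Du=0$, because the linearized equation has an uncontrolled drift there. We use Bernstein type estimates on $K$ with weights that are homogeneous of degree one in the gradient. For such weights this drift cancels. If $g$ fails to be a supersolution at a point, the estimates show that the gradient vanishes there to an order \textit{greater than two}, at least in a cone of directions. This is incompatible with the equation when $E$ is a regular value of $-H(\cdot,0)$.

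Some ingredients have well known predecessors. The multiplier $\gam$ in Lemma \ref{lem:two} is a viscosity form of the Bernstein argument; compare \cite{B,LS}. The weights correspond to sup-convolutions over variable convex bodies, modeled on those of Caffarelli \cite{Caf}. The treatment of the gap between two solutions is related to Ilmanen's maximum principle for singular minimal hypersurfaces \cite{Il}. The stochastic representation of Soner and Touzi \cite{ST} suggested \eqref{eq:g}.

\subsection{Main Results}
Our assumptions are the following.
\begin{itemize}
\item[(H1)] $H$ is locally Lipschitz, $D_xH$ exists and is continuous on $\T^n\times\R^n$, and $D_pH$ exists and is continuous on $\T^n\times(\R^n\setminus\{0\})$.
\item[(H2)] $H(\cdot,0)\in C^n(\T^n)$.
\item[(H3)] One of the following holds.
\begin{itemize}
\item[(a)] For all $x$ and all $p\ne0$, the function $r\mapsto H(x,rp)$ is strictly convex on $\R$.
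\item[(b)] $H_0(x,p):=H(x,p)-H(x,0)$ is positively homogeneous of degree one in $p$, and $H_0(x,p)+H_0(x,-p)>0$ for $p\ne0$.
\end{itemize}
\end{itemize}

\begin{thm}[Main Theorem 1]\label{thm:1}
Assume {\rm(H1)--(H3)}. Let $u$ be a solution of \eqref{eq} which is Lipschitz on $\T^n\times[0,\infty)$. Then \eqref{lt} holds for some solution $(v,c)$ of \eqref{eq:erg}.
\end{thm}

The Lipschitz bound follows from a coercivity condition of the type used in \cite{LS}:
\begin{itemize}
\item[(H4)] $\displaystyle\lim_{|p|\to\infty}\min_xH(x,p)=+\infty$ \ and \ $\displaystyle\limsup_{|p|\to\infty}\,\max_x\frac{(n-1)|p|\,|D_xH(x,p)|}{H(x,p)^2}<1$.
\end{itemize}

\begin{thm}[Main Theorem 2]\label{thm:2}
Assume {\rm(H1)--(H4)}. For every $u_0\in C(\T^n)$, equation \eqref{eq} has a unique continuous solution with $u(\cdot,0)=u_0$, and \eqref{lt} holds for some solution $(v,c)\in C(\T^n)\times\R$ of \eqref{eq:erg}.
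\end{thm}

This covers all the Hamiltonians of \cite{CGMT} that satisfy (H2). It also covers nonconvex ones, such as $h(p/|p|)|p|^2+V(x)$ with $h>0$ and $V$ smooth. Applying it to $-u$, with $H=b(x)|p|+f_0(x)$, we obtain the periodic counterpart of the convergence asked for in \cite{Gi}.

\begin{cor}
Let $f_0\in C^n(\T^n)$, and let $b\in C^1(\T^n)$ satisfy $b>0$ and $(n-1)|Db|<b^2$, for instance $b\equiv1$. There is a constant $c$ such that, for every solution of \eqref{eq:bs} on $\T^n$ with continuous initial data, $u(\cdot,t)-ct$ converges uniformly as $t\to\infty$.
\end{cor}

\begin{rem}
1. Convexity alone cannot replace (H3). The convex Hamiltonian $H(p)=p_1+(|p|-1)_+^2$ satisfies (H1), (H2) and (H4), and $(2\pi)^{-1}\sin(2\pi(x_1-t))$ solves \eqref{eq}.\\
2. We use (H2) only to find regular values of $H(\cdot,0)$ below $c$ and arbitrarily close to it, by the Morse--Sard theorem. We do not know whether it can be removed in general.
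\end{rem}

In Section \ref{sec:2} we state the result on contact sets, Theorem \ref{thm:contact}, and deduce Theorem \ref{thm:1} from it. Section \ref{sec:3} contains the key estimates and the proof of Theorem \ref{thm:contact}. Theorem \ref{thm:2} is proved in Section \ref{sec:4}.

\section{Contact Sets and Large Time Behavior}\label{sec:2}
In this section and the next we assume (H1) and (H3), and we set
\[
f(x):=-H(x,0).
\]
We write $y=(x,t)$, $X[a]=Xa\cdot a$, and $\Pi_\nu=I-\nu\otimes\nu$ for $\nu\in\bS^{n-1}$. Let $\cN(p)=\{p/|p|\}$ for $p\neq0$, and $\cN(0)=\bS^{n-1}$. Positive constants $C$ and $c_0$ may change from line to line.

A \textit{subjet} of $g$ at a point $y$ with $g(y)<\infty$ is a triple $(\tau,q,Y)=(\phi_t,D\phi,D^2\phi)(y)$, where $\phi\in C^2$ and $g-\phi$ has a local minimum at $y$. Superjets are defined with local maxima. The \textit{defect} of the subjet is
\[
\max_{\nu\in\cN(q)}\big\{\tau+H(x,q)-\tr(\Pi_\nu Y)\big\}.
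\]
A lower semicontinuous function, bounded below and with values in $(-\infty,+\infty]$, is a supersolution if all these defects are nonnegative. For a subsolution, the corresponding minimum over $\nu$ is nonpositive on every superjet. This is the usual definition \cite{CGG,CIL,G}. We use the standard stability results, and the comparison principle when one of the two functions is Lipschitz. The latter needs no growth condition on $H$, since only bounded gradients enter its proof.

\subsection{Doubling of Variables}
The free parameter $\gam$ in the next lemma lets us use information on the time derivative.

\begin{lem}[Two-point Inequality]\label{lem:two}
Let $W$ be a locally Lipschitz subsolution and $g$ a supersolution. Let $\Theta(x,t,z,\zeta)$ be $C^2$ with $\Theta_z>-1$, and suppose that $g$ is continuous or $\Theta_z$ is constant. Assume that
\begin{equation}\label{eq:func}
W(x+\zeta,t)-g(x,t)-\Theta(x,t,g(x,t),\zeta)
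\end{equation}
has a finite local maximum at $(x,t,\zeta)$. At this point set
\[
p=\Theta_\zeta,\qquad q=\frac{p-\Theta_x}{1+\Theta_z}.
\]
Then there are $\tau\in\R$, $\om\ge0$, $\nu'\in\cN(p)$ and $\nu\in\cN(q)$ such that
\begin{multline}\label{eq:two}
(2\gam+\gam^2)\big(\tau+H(x+\zeta,p)\big)+H(x+\zeta,p)-(1+\Theta_z)\big(H(x,q)-\om\big)+\Theta_t\\
\le\sum_{i=1}^{n-1}D^2_{(x,\zeta)}\Theta\big[\big(e_i,(1+\gam)e_i'-e_i\big)\big]
\end{multline}
for all $\gam\in\R$ and all orthonormal bases $(e_i)$ of $\nu^\perp$ and $(e_i')$ of $(\nu')^\perp$.

Moreover, $(\tau,p)$ is a limit of first order parts of superjets of $W$ at points tending to $(x+\zeta,t)$. There are subjets of $g$ at points tending to $(x,t)$ whose first order parts tend to $\big(\frac{\tau-\Theta_t}{1+\Theta_z},q\big)$ and whose defects tend to $\om$.
\end{lem}

\begin{proof}
Adding a quartic term to $\Theta$, we may assume that the maximum is strict. Replace $W$ and $g$ by their sup- and inf-convolutions $W^\del$ and $g_\del$ in $(x,t)$. As $1+\Theta_z>0$, the new function \eqref{eq:func} is semiconvex, and it has local maximum points tending to $(x,t,\zeta)$. By the theorems of Jensen and Alexandrov \cite[Appendix]{CIL}, there are nearby points where $W^\del$ and $g_\del$ are twice differentiable, the gradient of \eqref{eq:func} is $o(1)$, and its Hessian is at most $o(1)$.

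Let $(\tau_\del,p_\del,X_\del)$ and $(\tau'_\del,q_\del,Y_\del)$ be the derivatives of $W^\del$ and $g_\del$ there. Along a subsequence $\tau_\del\to\tau$. The first order conditions give $p_\del\to p$, $q_\del\to q$ and $(1+\Theta_z)\tau_\del'\to\tau-\Theta_t$. The two triples are a superjet of $W$ and a subjet of $g$ at points at distance $o(1)$. Hence there are $\nu_\del'\in\cN(p_\del)$ and $\nu_\del\in\cN(q_\del)$ with
\begin{align*}
\tr(\Pi_{\nu'_\del}X_\del)&\ge\tau+H(x+\zeta,p)+o(1),\\
\tr(\Pi_{\nu_\del}Y_\del)&=\tau_\del'+H(x,q)-\om_\del+o(1),
\end{align*}
where $\om_\del\ge0$ is the defect of the subjet. If $e\perp\nu_\del$, the derivative of $g_\del$ in the direction $e$ vanishes. For unit vectors $e\perp\nu_\del$ and $e'$, the second order condition therefore gives
\[
(1+\gam)^2X_\del[e']-(1+\Theta_z)Y_\del[e]\le D^2_{(x,\zeta)}\Theta\big[(e,(1+\gam)e'-e)\big]+o(1).
\]
Sum over orthonormal bases of $\nu_\del^\perp$ and $(\nu'_\del)^\perp$. This bounds $\om_\del$, and \eqref{eq:two} follows along a further subsequence.
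\end{proof}

Given $(e_i)$, we always take
\begin{equation}\label{eq:rot}
e_i'=e_i-\frac{e_i\cdot\nu'}{1+\nu\cdot\nu'}(\nu+\nu'),
\end{equation}
or $e_i'=e_i$ if $\nu'=-\nu$. Then $|e_i'-e_i|\le|\nu'-\nu|$, and $|\nu'-\nu|\le2|p-q|/|p|$ if $p\ne0$.

\subsection{Contact Pairs}
Let $W$ be a bounded Lipschitz subsolution and $g\ge W$ a supersolution on $\T^n\times\R$. Their \textit{contact set} is the closed set $K=\{W=g\}$. We call $(W,g)$ a \textit{contact pair with speed $E$} if $\tau_j\to E$ whenever $(\tau_j,p_j,X_j)$ are superjets of $W$ at points converging to a point of $K$. We denote by $L>0$ a Lipschitz constant of $W$, and put
\[
G(y,\zeta):=W(x+\zeta,t)-g(x,t)\le L|\zeta|.
\]

\begin{lem}\label{lem:pair}
{\rm(i)} Let $w$ be a bounded Lipschitz solution and $g$ a supersolution on $\T^n\times\R$. Suppose that $w(x,t+\sig)-E\sig\le g(x,t)$ for $|\sig|\le\sig_0$, where $\sig_0>0$. Set
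\[
W(x,t)=\max_{|\sig|\le\sig_0}\big\{w(x,t+\sig)-E\sig-\sig^2\big\}.
\]
Then $(W,g)$ is a contact pair with speed $E$ and contact set $\{w=g\}$.\\
{\rm(ii)} Let $(W,g)$ be a contact pair with speed $E$, and $y_0\in K$. If $G\le0$ near $(y_0,0)$, then $f(x_0)=E$.
\end{lem}

\begin{proof}
(i) Clearly $W$ is a subsolution and $W\le g$. Equality holds exactly where $w=g$, and there $\sig=0$ is the only maximizer. At nearby points every maximizer $\sig$ is small, and every superjet has $\tau=E+2\sig$.

(ii) Lemma \ref{lem:two} with $\Theta=0$ gives $(2\gam+\gam^2)(E-f(x_0))\le0$ for all $\gam$.
\end{proof}

The following barrier improves a linear bound on $G$ to a sign.

\begin{lem}\label{lem:bar}
Let $(W,g)$ be a contact pair, $y_0\in K$, $r,R\in(0,1/4)$ and $0<\ep\le L$. Let $\Gamma$ be either $\R^n$ or a cone $\Gamma_e=\{\zeta:\zeta\cdot e\ge|\zeta|/\sqrt2\}$ with $|e|=1$. Assume that $G\le\ep|\zeta|$ on
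\[
\cD=\{(y,\zeta):|y-y_0|\le r,\ \zeta\in\Gamma,\ |\zeta|\le2R\}.
\]
Then one of the following holds.\\
{\rm(i)} $G(y,\zeta)\le-c_0|\zeta|$ for all $y$ near $y_0$ and all small $\zeta$, with $\zeta/|\zeta|$ near $e$ if $\Gamma=\Gamma_e$.\\
{\rm(ii)} Lemma {\rm\ref{lem:two}} applies at a point of $\cD$ with $s:=|\zeta|>0$ and $\Theta_z=0$. There is $k\in[0,\ep]$ such that
\[
|p|\le Ck,\qquad|p|\ge k^2/\ep\ \text{ if }k>\ep R^2,\qquad|p-q|+|\Theta_t|\le C\ep s/r,
\]
and, for all $\Lambda\in\R$,
\begin{equation}\label{eq:bar}
(2\Lambda+\Lambda^2s)\big(\tau+H(x+\zeta,p)\big)+\frac{H(x+\zeta,p)-H(x,p)+\om}{s}\le C\Big(\frac{\ep}{r^2}+k\Lambda^2\Big).
\end{equation}
Here $C$ depends only on $n$, $H$ and $L$.
\end{lem}

\begin{proof}
Let $\beta=0$ if $\Gamma=\R^n$, and $\beta(\zeta)=8(1-e\cdot\zeta/s)$ otherwise. Define
\[
h=\frac sR+\beta(\zeta)+\frac{2|y-y_0|^2}{r^2}-1,\qquad\Theta=\ep s\big(h_+^4-R^2h_-^4\big).
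\]
If $G\le\Theta$ on $\cD$, then (i) holds. Otherwise $G-\Theta$ has a positive maximum. We have $G\le\Theta$ where $\zeta=0$ or $h\ge1$, and these sets cover $\partial\cD$. So the maximum point is interior, with $s>0$ and $|h|\le1$.

Put $k=\ep h^2$ if $h>0$, and $k=\ep R^2h^2$ if $h\le0$. Differentiation gives
\begin{gather*}
|\Theta_\zeta|\le Ck|h|,\qquad|\Theta_x|+|\Theta_t|\le Ck|h|s/r,\\
|\Theta_{xx}|\le Cks/r^2,\qquad|\Theta_{x\zeta}|\le Ck/r,\qquad|\Theta_{\zeta\zeta}|\le Ck/s.
\end{gather*}
The radial derivative of $\Theta$ in $\zeta$ shows that $|p|\ge k|h|\,|h+4s/R|$. This proves the stated bounds on $p$, $p-q$ and $\Theta_t$.

If $h>0$ or $h<-8s/R$, then $|p|\ge kh^2/2$, so $|\nu'-\nu|\le Cs/(r|h|)$. In the remaining case $k\le64\ep s^2$. In both cases $k|\nu'-\nu|^2\le C\ep s^2/r^2$. With $\gam=\Lambda s$, the right hand side of \eqref{eq:two} is thus at most
\[
C\frac{ks}{r^2}+C\frac ks\big(|\nu'-\nu|^2+\gam^2\big)\le Cs\Big(\frac\ep{r^2}+k\Lambda^2\Big).
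\]
Since $|H(x,p)-H(x,q)|+|\Theta_t|\le C\ep s/r$, we get \eqref{eq:bar}.
\end{proof}

We can now state the central result.

\begin{thm}\label{thm:contact}
Let $(W,u)$ be a contact pair with speed $E>0$ and contact set $K$. Assume that $u$ is Lipschitz and that $E$ is a regular value of $f$. Define $g$ by \eqref{eq:g}.\\
{\rm(i)} The function $g$ is a supersolution.\\
{\rm(ii)} For every $\lam\in(0,1)$ there is $\om_\lam>0$ with the following property. Let $(\tau,q,Y)$ be a subjet of $g$ at $(x,t)$ with $\lam\le|q|\le1/\lam$ and $f(x)\le E/2$. Suppose that $\tau\le E/2$ in case {\rm(H3)(a)}, and that $\tau\le f(x)$ in case {\rm(H3)(b)}. Then its defect is at least $\om_\lam$.
\end{thm}

We prove this theorem in Section \ref{sec:3}, and first show how it implies convergence.

\subsection{Proof of Theorem \ref{thm:1}}
We denote the given Lipschitz solution by $U$.

\smallskip
\textit{Step 1. The limit set.}
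By comparison, $\max_x(U(x,t)-U(x,0))$ is subadditive in $t$ and $\min_x(U(x,t)-U(x,0))$ is superadditive. Their difference is bounded, so $U+ct$ is bounded for some $c$. Replacing $H$ by $H-c$ and $U$ by $U+ct$, we assume that $c=0$.

Let $\cU$ be the set of locally uniform limits of $U(\cdot,\cdot+t_j)$ with $t_j\to\infty$. It is a compact family of bounded Lipschitz solutions on $\T^n\times\R$, invariant under time translations. For $h\ge0$, the function $\max_x(U(x,t+h)-U(x,t))$ is nonincreasing in $t$. Its limit $m(h)$ satisfies
\begin{equation}\label{eq:m}
m(h)=\max_x\big(u(x,t+h)-u(x,t)\big)\qquad\text{for all }u\in\cU,\ t\in\R.
\end{equation}
The function $m$ is bounded and Lipschitz, and $m(0)=0$. Choosing $t_j$ so that $U(\cdot,t_j)$ converges and $t_{j+1}-t_j\to\infty$, we see that $\liminf_{h\to\infty}m(h)\le0$.

Suppose that $m\le0$. Then each $u\in\cU$ is nonincreasing in $t$, and its limit $v$ as $t\to\infty$ is a stationary element of $\cU$. By comparison $\|U(\cdot,t)-v\|_{L^\infty}$ is nonincreasing, and \eqref{lt} follows. It remains to derive a contradiction from the assumption that $m(h_0)>0$ for some $h_0>0$.

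\smallskip
\textit{Step 2. Two contact pairs.}
By (H2) there is a regular value $E$ of $f$ with $0<E<m(h_0)/h_0$. The function $m(h)-Eh$ attains a positive maximum at some $h_*>0$. For $u\in\cU$ let
\[
K_u=\{(x,t):u(x,t+h_*)-u(x,t)=m(h_*)\}.
\]
By \eqref{eq:m}, this set meets every time slice. By Lemma \ref{lem:pair} (i) with $w=u(\cdot,\cdot+h_*)-m(h_*)$, it is the contact set of a contact pair $(W,u)$ with speed $E$. Set
\[
N(s)=\max\big\{u(x,s)-u(x,0):u\in\cU,\ (x,0)\in K_u\big\}.
\]
Then $N$ is continuous, $N(0)=0$, $N(h_*)=m(h_*)>0$, and $N\le m$ on $[0,\infty)$. So $N(s_1)<N(h_*)$ for some $s_1>h_*$. If $E'<0$ is close to $0$, the maximum of $N(s)-E's$ over $[0,s_1]$ is attained at an interior point $s_*$.

Fix $u\in\cU$ realizing $N(s_*)$, and define $g$ by \eqref{eq:g} with $K=K_u$. Theorem \ref{thm:contact} applies to $g$. The function $w'=u(\cdot,\cdot+s_*)-N(s_*)$ satisfies $w'(x,t+\sig)-E'\sig\le g(x,t)$ for small $|\sig|$. Lemma \ref{lem:pair} (i) gives a contact pair $(W',g)$ with speed $E'$ and contact set $K'\ne\emptyset$.

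\smallskip
\textit{Step 3. On $K'$ we have $f\le E'$ or $f\ge E/2$.}
Suppose that $y_0\in K'$ and $E'<f(x_0)<E/2$. Put $\eta=(f(x_0)-E')/2$. We apply Lemma \ref{lem:bar} to $(W',g)$ with $\Gamma=\R^n$ and $\ep=L$. Alternative (i) is excluded by Lemma \ref{lem:pair} (ii). We choose, in this order, $r$ small, $\Lambda_0$ large, $k_0$ small and $R$ small.

If $k\le k_0$, then $\tau+H(x+\zeta,p)\le-\eta$. Now \eqref{eq:bar} with $\Lambda=-\Lambda_0$ gives
\[
\Lambda_0\eta\le C(r^{-2}+k_0\Lambda_0^2),
\]
which is false for our choice of $\Lambda_0$ and $k_0$. If $k>k_0$, then $k_0^2/(2L)\le|q|\le C$ and $\tau-\Theta_t<f(x)<E/2$. By Theorem \ref{thm:contact} (ii), $\om$ has a positive lower bound independent of $R$. This contradicts \eqref{eq:bar} with $\Lambda=0$, since $s\le2R$.

\smallskip
\textit{Step 4. Conclusion.}
Fix $y_0\in K'$. Let $\mu\ne0$ be small, with the sign of $f(x_0)$, and let $\kap=\min\{E,|E'|\}/8$. We maximize
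\[
W'(x+\zeta,t)-(1+\mu)g(x,t)-\mu^{-6}|\zeta|^4-\kap|\mu|\sqrt{1+t^2}
\]
over $\zeta\in\R^n$ and the points of $K$ where $\mu f(x)\ge0$. At a maximum point $|\zeta|\le C\mu^2$, because $W'$ is Lipschitz. Comparison with the value at $(y_0,0)$ shows that $t$ is bounded and $(g-W')(x,t)\le C|\mu|$. So the maximum points approach $K'$ as $\mu\to0$, and Step 3 gives
\begin{equation}\label{eq:muf}
\mu f(x)\ge2\kap|\mu|.
\end{equation}
In particular the constraint $\mu f\ge0$ is not active, and Lemma \ref{lem:two} applies with $p=(1+\mu)q$. For $\gam=0$ the right hand side of \eqref{eq:two} vanishes: either $p\ne0$ and $e_i'=e_i$, or $\zeta=0$ and $D^2_{(x,\zeta)}\Theta=0$. Hence
\begin{equation}\label{eq:last}
J+(1+\mu)\om\le\kap|\mu|+C\mu^2,\qquad J:=H(x,(1+\mu)q)-(1+\mu)H(x,q).
\end{equation}

In case (b) we have $J=\mu f(x)$. In case (a) with $\mu>0$, convexity gives $J\ge\mu f(x)$. Both contradict \eqref{eq:muf} and \eqref{eq:last}. In case (a) with $\mu<0$, we have $J\ge\mu f(x)-C|\mu||q|$, so $|q|$ stays away from $0$ as $\mu\to0$. Moreover $q$ is bounded, $f(x)<0$ and $\tau\to E'$. By Theorem \ref{thm:contact} (ii), $\om$ stays away from $0$. Since $J=O(\mu)$, this again contradicts \eqref{eq:last}. \qed

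\section{Convergence Mechanisms: Estimates on the Contact Set}\label{sec:3}
In this section $(W,u)$, $E$ and $K$ are as in Theorem \ref{thm:contact}, and $G(y,\zeta)=W(x+\zeta,t)-u(x,t)$.

\subsection{Linearization}
Define
\[
\ol G(y,\xi):=\limsup_{\eta\downarrow0,\ y'\to y}\frac{G(y',\eta\xi)}{\eta}.
\]
This function is upper semicontinuous, and equals $-\infty$ if $y\notin K$. For $y\in K$ it is $L$-Lipschitz and positively homogeneous of degree one in $\xi$, with $\ol G(y,0)=0$. It plays the role of $Du(y)\cdot\xi$.

Given $P\ne0$, we write $\nu=P/|P|$ and let $(e_i)$ be an orthonormal basis of $\nu^\perp$. A subscript $i$ on a function denotes its partial derivative in $x$ in the direction $e_i$, all other variables being fixed. We also set
\[
\cT:=\partial_t+D_pH\cdot\partial_x+(D_pH\cdot P-H)\,\partial_z.
\]
Here and below, $H$ and its derivatives are evaluated at $(x,P)$ unless indicated otherwise, and $z$ is evaluated at $u(x,t)$ after differentiation.

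\begin{lem}\label{lem:lin}
Suppose that $\ol G(y,\xi)-\Theta(y,u(y),\xi)$ has a local maximum at a point $(y,\xi)\in K\times\R^n$, near which $\Theta$ is smooth. If $P:=\Theta_\xi\ne0$, then $|P|\le L$ and, for all $\gam\in\R$,
\begin{equation}\label{eq:lin}
2\gam(E+H)+D_xH\cdot\xi+\cT\Theta\le\sum_iD^2_{(x,\xi)}\Theta\Big[\Big(e_i,\gam e_i-\frac{\Theta_i}{|P|}\nu\Big)\Big].
\end{equation}
\end{lem}

\begin{proof}
We may assume that the maximum is strict. Along a sequence $\eta\to0$, the functions $G(y,\eta\xi)-\eta\Theta(y,u(y),\xi)$ have local maximum points converging to $(y,\xi)$. Apply Lemma \ref{lem:two} with the test function $\eta\Theta(y,z,\zeta/\eta)$ and with $\eta\gam$ in place of $\gam$. Then $p\to P$, $\tau\to E$, and $p-q=\eta(\Theta_x+\Theta_zq)$. Since the basis vectors are orthogonal to $q$, formula \eqref{eq:rot} gives
\[
e_i'-e_i=-\eta\frac{\Theta_i}{|P|}\nu+o(\eta).
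\]
Drop $\om$ in \eqref{eq:two}, divide by $\eta$, and let $\eta\to0$.
\end{proof}

Let $\nabla$ denote differentiation in $\nu$ on the sphere. A \textit{weight} is a nonnegative $C^2$ function $F(y,z,\nu)$ such that, on $\{F>0\}$, $F$ is smooth and $Q:=\nabla^2F+FI$ is positive definite on $\nu^\perp$. For $y\in K$ we put
\[
M_F(y):=\max\big\{\ol G(y,\xi):\ \xi\cdot\nu\le F(y,u(y),\nu)\text{ for all }\nu\in\bS^{n-1}\big\}.
\]
This function is upper semicontinuous, and $0\le M_F\le L\max_\nu F$. It stands for $|Du|F(y,u,Du/|Du|)$. In the next lemma the vectors $a_i$ stand for the second fundamental form of the level surface of $u$.

\begin{lem}[Bernstein Inequality]\label{lem:bern}
Suppose that $M_F$ has a positive local maximum on $K$ at $y$. Then there are $P$ with $0<|P|\le L$ and $|P|F(y,u(y),\nu)=M_F(y)$, and vectors $a_i\in\nu^\perp$, such that
\begin{equation}\label{eq:trace}
\sum_ia_i\cdot e_i=\frac{E+H}{|P|}
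\end{equation}
and
\begin{equation}\label{eq:bern}
\sum_i\big(F_{ii}+2\nabla F_i\cdot a_i+Q[a_i]\big)-\cT F+\frac{D_xH\cdot(F\nu+\nabla F)}{|P|}\le0.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi=|P|F(y,z,P/|P|)$ and $\Psi=\Phi^2/2$. Then $\Phi_P=F\nu+\nabla F$, $\Phi_{PP}\nu=0$, and $\Phi_{PP}=Q/|P|$ on $\nu^\perp$. Thus $\Psi$ is convex and $C^1$ in $P$. Its Legendre transform $\Theta$ in $P$ is half the square of the gauge of the convex set in the definition of $M_F$. By homogeneity,
\[
\max_\xi(\ol G-\Theta)=M_F^2/2,
\]
and the maximum is attained at a point $\xi\ne0$ with $\Theta=M_F^2/2$. Since $\ol G$ is Lipschitz in $\xi$, the convex function $\Theta$ lies above a cone with vertex at this point, and so has a subgradient $P$ there. Then $\xi=\Psi_P\ne0$, whence $\Phi>0$. Also $\Theta=P\cdot\xi-\Psi=\Phi^2/2$, whence $\Phi=M_F$.

The matrix $B:=\Psi_{PP}=\Phi_P\otimes\Phi_P+\Phi\Phi_{PP}$ is positive definite at $P$, and
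\[
B^{-1}[\al\Phi_P+w]=\al^2+Q^{-1}[w]/F\qquad\text{for }\al\in\R,\ w\in\nu^\perp.
\]
Hence $\Theta$ is smooth near the point, and
\[
\cT\Theta=-\cT\Psi,\qquad\Theta_i=-\Psi_i,\qquad D^2_{(x,\xi)}\Theta[(e_i,w)]=-\Psi_{ii}+B^{-1}[w-\Psi_{Pi}].
\]
We use \eqref{eq:lin} with $\Phi\gam$ in place of $\gam$. Observe that $\Psi_{ii}=\Phi_i^2+\Phi\Phi_{ii}$ and
\[
\Phi\gam e_i+\frac{\Psi_i}{|P|}\nu-\Psi_{Pi}=\Phi(\gam e_i-\nabla F_i)-\Phi_i\Phi_P.
\]
The terms $\Phi_i^2$ cancel. After division by $\Phi|P|$ we get
\[
2\gam\frac{E+H}{|P|}+\frac{D_xH\cdot\Phi_P}{|P|}-\cT F+\sum_iF_{ii}\le\sum_iQ[a_i],
\]
where $a_i:=Q^{-1}(\gam e_i-\nabla F_i)$. Choose $\gam$ so that \eqref{eq:trace} holds. Then $\gam(E+H)/|P|=\sum_i(Q[a_i]+\nabla F_i\cdot a_i)$, and \eqref{eq:bern} follows.
\end{proof}

The next lemma explains why we need vanishing of order greater than two.

\begin{lem}\label{lem:core}
Let $y_0\in K$, and suppose that $\ol G(y,\xi)\le C|y-y_0|^{9/4}|\xi|$ for all $y\in K$ near $y_0$ and all $\xi\in\Gamma$.\\
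{\rm(i)} If $\Gamma=\R^n$, then $f(x_0)=E$.\\
{\rm(ii)} If $Df(x_0)\ne0$, $e=-Df(x_0)/|Df(x_0)|$ and $\Gamma=\Gamma_e$, then $\ol G(y_0,e)<0$.
\end{lem}

\begin{proof}
Let $r$ be small and $\ep=2Cr^{9/4}$. By compactness, the hypothesis of Lemma \ref{lem:bar} holds for all small $R$. Consider alternative (ii) of that lemma with $R\le r\to0$. Then $p\to0$, $\tau\to E$, and the right hand side of \eqref{eq:bar} tends to $0$ for each fixed $\Lambda$.

If $f(x_0)\ne E$, this contradicts \eqref{eq:bar} when $\Lambda(E-f(x_0))$ is large. So alternative (i) holds, which for $\Gamma=\R^n$ contradicts Lemma \ref{lem:pair} (ii). This proves (i).

In case (ii), we have $H(x+\zeta,p)-H(x,p)\ge|Df(x_0)|s/2$ for small $r$. This contradicts \eqref{eq:bar} with $\Lambda=0$. So alternative (i) holds, and $\ol G(y_0,e)<0$.
\end{proof}

\subsection{Key Estimates}
Fix $y_0\in K$, a smooth function $\phi$ and a closed ball $\ol B$ centered at $y_0$, such that $u-\phi$ vanishes at $y_0$ and is positive elsewhere on $K\cap\ol B$. For $\del\in(0,1)$ let
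\[
d=d(y,z):=z-\phi(y)+\del.
\]
We use three families of weights:
\[
F^{(1)}=d^{-3},\qquad F^{(2)}=\rho(\nu)\,d^{-9/4},\qquad F^{(3)}=S^{7/4}d^{-29/12}.
\]
The second is defined when $Df(x_0)\ne0$. If $\vartheta$ is the angle between $\nu$ and $e=-Df(x_0)/|Df(x_0)|$, then
\[
\rho(\nu):=\big(\cos(8\vartheta/15)\big)_+^{7/2}.
\]
The third is defined when $D\phi\ne0$ on $\ol B$, by
\[
\bn:=\frac{D\phi}{|D\phi|},\qquad\iota:=1-\nu\cdot\bn,\qquad S:=d+\iota.
\]
We check in the proof of Lemma \ref{lem:key} that these are weights.

Each family is bounded, uniformly in $\del$, where $d$ is bounded away from $0$. Consequently, either $M_F$ is bounded on $K\cap\ol B$ uniformly in $\del$, or there is a sequence of values of $\del$ and of maximum points of $M_F$ along which
\[
M_F\ge1,\qquad d\to0,\qquad y\to y_0.
\]
We call it a \textit{blow-up sequence}. Lemma \ref{lem:bern} applies along such a sequence, and we use the notation
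\[
q=D\phi(y),\qquad\theta=|\Pi_\nu q|,\qquad\ell=\sum_id_{ii}-\cT d.
\]
Thus $\sum_id_i^2=\theta^2$ and $\ell=\phi_t+H+D_pH\cdot(q-P)-\tr(\Pi_\nu D^2\phi)$. By (H3), $H(x,\cdot)$ is convex on the line $\R\nu$. Writing $q'=(q\cdot\nu)\nu$, we therefore have
\[
\Delta:=H(x,q')-H(x,P)-D_pH(x,P)\cdot(q'-P)\ge0,
\]
and
\begin{equation}\label{eq:ell}
\ell\le\phi_t+H(x,q)-\tr(\Pi_\nu D^2\phi)-\Delta+C\theta.
\end{equation}

\begin{lem}[Key Estimates]\label{lem:key}
The following hold eventually along any blow-up sequence.\\
{\rm(i)} If $f(x_0)\ne E$ and $F=F^{(1)}$, then
\[
\frac{12\,\theta^2}{d^2}+\frac{c_0}{|P|^2}\le\frac{3\ell}d+C.
\]
{\rm(ii)} If $Df(x_0)\ne0$ and $F=F^{(2)}$, then
\[
\frac{c_0\theta^2}{d^2}\le\frac{9\ell}{4d}+Cd^{-9/14}.
\]
{\rm(iii)} If $f(x_0)\ne E$ and $F=F^{(3)}$, then, with $b_i:=a_i-\bn_i$,
\[
\ep_0\Big(\frac{\theta^2}d+\frac dS\sum_i|b_i|^2\Big)\le\kap\ell+C\sqrt d.
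\]
Here $\kap\in[2/3,3]$ varies along the sequence, and $\ep_0>0$ is an absolute constant.
\end{lem}

\begin{proof}
Write $|a|^2=\sum_i|a_i|^2$ and $|b|^2=\sum_i|b_i|^2$. If $f(x_0)\ne E$, then $|E+H|\ge c_0-C|P|$ near $y_0$, and \eqref{eq:trace} gives
\begin{equation}\label{eq:invP}
1/|P|\le C(1+|a|).
\end{equation}

(i) Dividing \eqref{eq:bern} by $F$, we get $12\theta^2/d^2-3\ell/d+|a|^2\le C/|P|$. Now use \eqref{eq:invP}.

(ii) Let $k=8/15$, $j=7/2$ and $w=\cos k\vartheta$, so that $\rho=w^j$ for $\vartheta<15\pi/16$. In this range the eigenvalues of $\nabla^2w$ are $-k^2w$ and, if $n\ge3$, $-k\sin(k\vartheta)\cot\vartheta$. Both are at least $-k^2w$, because $\tan k\vartheta\le k\tan\vartheta$ for $\vartheta<\pi/2$. Hence
\begin{equation}\label{eq:rho1}
\nabla^2\rho+\rho I\ge(1-jk^2)\rho I+\frac57\,\frac{\nabla\rho\otimes\nabla\rho}{\rho}.
\end{equation}
As $jk^2=224/225<1$, $F^{(2)}$ is a weight. Moreover $jk\ge1$, so
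\[
(\rho\nu+\nabla\rho)\cdot e=w^{j-1}\big(\cos k\vartheta\cos\vartheta+jk\sin k\vartheta\sin\vartheta\big)\ge w^{j-1}\cos\big((1-k)\vartheta\big).
\]
Since $(1-k)\vartheta<7\pi/16$, we obtain
\begin{equation}\label{eq:rho2}
(\rho\nu+\nabla\rho)\cdot e\ge c_0\rho^{5/7},\qquad|\rho\nu+\nabla\rho|\le C\rho^{5/7}.
\end{equation}

Let $\al=9/4$, $X_i=d_i/d$ and $Y_i=\nabla\rho\cdot a_i/\rho$. Dividing \eqref{eq:bern} by $F$ and using \eqref{eq:rho1}, we get
\[
\sum_i\Big(\al(\al+1)X_i^2-2\al X_iY_i+\frac57Y_i^2\Big)\le\frac{\al\ell}d-\frac{D_xH\cdot(\rho\nu+\nabla\rho)}{\rho|P|}.
\]
The left hand side is at least $\al(1-2\al/5)\theta^2/d^2$, and $\al<5/2$. If $|P|$ is less than a small fixed constant, then $D_xH$ is close to $|Df(x_0)|e$, and $D_xH\cdot(\rho\nu+\nabla\rho)\ge0$ by \eqref{eq:rho2}. Otherwise the last term has size at most $C\rho^{-2/7}$. This is at most $Cd^{-9/14}$, because $|P|\rho d^{-9/4}=M_F\ge1$.

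(iii) Let $\beta=7/4$ and $\al=\beta+2/3=29/12$. As $\nabla^2\iota=(1-\iota)I$ and $0\le\iota\le2$,
\[
\frac QF\ge\frac{\beta+\iota-\beta\iota}{S}I\ge\frac{2-\beta}{S}I.
\]
So $F^{(3)}$ is a weight. Fix $i$. Let primes denote derivatives along the curve on which $x$ moves with constant velocity $e_i$, the vector $\nu$ follows the geodesic with initial velocity $a_i$, and $t,z$ are fixed. The $i$-th summand in \eqref{eq:bern} is $F''+F|a_i|^2$. From $\iota=|\nu-\bn|^2/2$ we get
\[
\iota'=(\nu-\bn)\cdot b_i,\qquad\iota''=|b_i|^2-\iota|a_i|^2+O(\sqrt\iota),\qquad\cT\iota=O(\sqrt\iota).
\]
Now $\nu-\bn=\iota\nu-\Pi_\nu\bn$, $|\Pi_\nu\bn|^2=\iota(2-\iota)$, and $\nu\cdot b_i$ is bounded. Therefore $|\iota'|\le\sqrt{\iota(2-\iota)}\,|b_i|+C\iota$.

Let $\mathcal E$ denote any term bounded in size by $C(1+|b|)/\sqrt S$. Put
\[
w=\frac\iota S\in[0,1],\qquad X=\frac{d'}d,\qquad Y=\frac{\iota'}{\sqrt{S\iota}},\qquad Z=Y-\sqrt w\,X,
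\]
with $Y=0$ if $\iota=0$. Then $S'/S=X+\sqrt w\,Z$ and $Y^2\le(2-\iota)|b_i|^2/S+\mathcal E$. For $0<\ep_0\le1-\beta/2$ we have $\beta+\iota-\beta\iota\ge(\beta/2-\ep_0)(2-\iota)+2\ep_0$. Since $|a_i|^2=|b_i|^2+\mathcal E$, it follows that
\[
\frac{\beta\iota''}S+|a_i|^2\ge\frac{\beta+\iota-\beta\iota}S|b_i|^2+\mathcal E\ge\Big(\frac\beta2-\ep_0\Big)Y^2+\frac{2\ep_0|b_i|^2}S+\mathcal E.
\]
With $\kap:=\al-\beta d/S\in[2/3,\al]$, we conclude that
\begin{equation}\label{eq:F''}
\frac{F''}F+|a_i|^2\ge\cQ-\ep_0Y^2+\frac{2\ep_0|b_i|^2}S-\frac{\kap d_{ii}}d+\mathcal E,
\end{equation}
where
\begin{align*}
\cQ&=\beta(\beta-1)(X+\sqrt wZ)^2-2\al\beta(X+\sqrt wZ)X+\al(\al+1)X^2+\frac\beta2Y^2\\
&=\Big(\frac{10}9+\frac{\beta w}2\Big)X^2-\frac73\beta\sqrt w\,XZ+\beta\Big((\beta-1)w+\frac12\Big)Z^2.
\end{align*}
The determinant of the last quadratic form is
\[
\frac\beta2\Big(\frac{10}9(1-w)^2+\Big(\frac{21}{16}-\frac{10}9\Big)w^2\Big),
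\]
which is positive on $[0,1]$. We can thus fix $\ep_0$ so that $\cQ\ge\ep_0(X^2+Y^2)$.

Next, $\cT F/F=-\kap\,\cT d/d+\mathcal E$. Also $|F\nu+\nabla F|\le CF/\sqrt S$, so by \eqref{eq:invP} the last term of \eqref{eq:bern} has the form $F\mathcal E$. Summing \eqref{eq:F''} over $i$ and using \eqref{eq:bern}, we arrive at
\[
\frac{\ep_0\theta^2}{d^2}+\frac{2\ep_0|b|^2}S\le\frac{\kap\ell}d+\frac{C(1+|b|)}{\sqrt S}\le\frac{\kap\ell}d+\frac{\ep_0|b|^2}S+\frac C{\sqrt d}.
\]
Multiplying by $d$ gives (iii).
\end{proof}

\begin{rem}
The exponents in $F^{(2)}$ leave little room. Lemma \ref{lem:core} needs $\al>2$, positivity of the quadratic form needs $\al<j-1$, convexity needs $jk^2<1$, and \eqref{eq:rho2} needs $k>1/2$. These conditions are compatible exactly when $2<\al<3$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:contact}}
Let $(\tau,q_0,Y)$ be a subjet of $g$ at $y_0\in K$, with test function $\phi$ and defect $\om_0$. Replacing $\phi$ by its second order Taylor polynomial minus $\ep|y-y_0|^2$ changes the defect only by $O(\ep)$. So we may assume that $\phi$ is as in the previous subsection. Note that $u-\phi\le C|y-y_0|$.

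\begin{proof}[Proof of {\rm(i)}]
Suppose that $\om_0<0$. The continuous function $\phi_t+H(x,D\phi)-\tr(\Pi_\nu D^2\phi)$ of $(y,\nu)$ is then negative where $y=y_0$ and $\theta=0$. By compactness and \eqref{eq:ell}, there is $\mu>0$ such that
\begin{equation}\label{eq:viol}
\ell\le-\mu+C\theta^2\qquad\text{for all $y$ near $y_0$ and }0<|P|\le L.
\end{equation}

Assume first that $f(x_0)\ne E$. By \eqref{eq:viol} and Lemma \ref{lem:key} (i), there is no blow-up sequence for $F^{(1)}$. Letting $\del\to0$, we obtain $\ol G(y,\xi)\le C|y-y_0|^3|\xi|$ on $K\cap\ol B$ for all $\xi$. This contradicts Lemma \ref{lem:core} (i).

Therefore $f(x_0)=E$, and $Df(x_0)\ne0$ because $E$ is a regular value. By \eqref{eq:viol} and Lemma \ref{lem:key} (ii), there is no blow-up sequence for $F^{(2)}$. Every small $\xi\in\Gamma_e$ satisfies $\xi\cdot\nu\le\rho(\nu)$ for all $\nu$. Indeed, $\xi\cdot\nu\le0$ if $\vartheta\ge3\pi/4$, and $\rho\ge c_0$ otherwise. Hence $\ol G(y,\xi)\le C|y-y_0|^{9/4}|\xi|$ for $\xi\in\Gamma_e$. By Lemma \ref{lem:core} (ii) and upper semicontinuity, after shrinking $\ol B$ there are $c_1,r_1>0$ with
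\[
\ol G(y,\xi)\le-c_1\qquad\text{for }y\in K\cap\ol B,\ |\xi-e|\le r_1.
\]

This allows us to use a test function that avoids $P=0$. Let $\kap_1=c_1r_1^2/2$, and maximize $\ol G-\Theta$ over $(K\cap\ol B)\times\R^n$, where
\[
\Theta=\frac{c_1}2|\xi-e|^2+\kap_1\log d.
\]
The value at $(y_0,0)$ is $-c_1/2-\kap_1\log\del$, and $d\ge\del$ on $K\cap\ol B$. So at a maximum point $r_1<|\xi-e|\le C$ and $d\le C\del$. In particular $|P|=c_1|\xi-e|>c_1r_1$, and $y\to y_0$ as $\del\to0$. Inequality \eqref{eq:lin} with $\gam=0$ gives
\[
-C\le D_xH\cdot\xi\le\frac{\kap_1\ell}d-\frac{\kap_1\theta^2}{d^2}+\frac{c_1\kap_1^2\theta^2}{|P|^2d^2}\le\kap_1\Big(\frac\ell d-\frac{\theta^2}{2d^2}\Big).
\]
By \eqref{eq:viol} the right hand side tends to $-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We now know that $\om_0\ge0$. Also $f(x_0)\ne E$, and we may assume that $D\phi\ne0$ on $\ol B$. Put $\bn_0=q_0/|q_0|$.

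We first isolate the use of (H3). There is $\sig\in(0,1)$, depending only on $H$, $L$, $E$ and $\lam$, with the following property. If $y\to y_0$, $0<|P|\le L$, $\nu\to\pm\bn_0$ and $\limsup\Delta\le\sig$ along a sequence, then
\begin{equation}\label{eq:mis}
\nu\to\bn_0\qquad\text{and}\qquad\liminf\frac{E+H(x,P)}{|P|}\ge\frac{\tau+H(x_0,q_0)}{|q_0|}+\sig.
\end{equation}
In case (a), convexity along $\R\nu$ gives
\[
\Delta\ge H(x,P)+H(x,q')-2H\big(x,(P+q')/2\big).
\]
By strict convexity and compactness, all limit points of $P$ are uniformly close to $q_0$ when $\sig$ is small. Then \eqref{eq:mis} follows from $E-\tau\ge E/2$. In case (b), $\Delta=H_0(x,q')+H_0(x,-q')$ if $P\cdot q'<0$, so $\nu\to\bn_0$ when $\sig$ is small. The lower limit in \eqref{eq:mis} is then at least $H_0(x_0,\bn_0)+E/(2L)$. On the other hand $(\tau+H(x_0,q_0))/|q_0|\le H_0(x_0,\bn_0)$, since $\tau\le f(x_0)$. This proves the property.

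Suppose that $\om_0\le\sig$ and that $F^{(3)}$ has a blow-up sequence. As $\ell$ is bounded above, Lemma \ref{lem:key} (iii) gives $\theta\to0$. Along a subsequence $\nu\to\pm\bn_0$, and \eqref{eq:ell} gives $\ell\le\om_0-\Delta+o(1)$. Using Lemma \ref{lem:key} (iii) again, we find
\[
\Delta\le\om_0+o(1),\qquad\ep_0\Big(\frac{\theta^2}d+\frac dS|b|^2\Big)\le3\om_0+o(1).
\]
So \eqref{eq:mis} holds. In particular $\iota\le\iota(2-\iota)=\theta^2/|q|^2$, and hence $S/d\le1+3/(\ep_0\lam^2)+o(1)$. It follows that
\[
|b|^2\le C_\lam\om_0+o(1),
\]
where $C_\lam$ depends only on $\lam$. On the other hand,
\[
\sum_i\bn_i\cdot e_i\to\frac{\tr(\Pi_{\bn_0}D^2\phi(y_0))}{|q_0|}=\frac{\tau+H(x_0,q_0)-\om_0}{|q_0|}.
\]
By \eqref{eq:trace} and \eqref{eq:mis}, $\liminf\sum_ib_i\cdot e_i\ge\sig$. Therefore $\sig^2\le(n-1)C_\lam\om_0$.

Set $\om_\lam=\min\{\sig,\sig^2/((n-1)C_\lam)\}$, and suppose that $\om_0<\om_\lam$. We have shown that $F^{(3)}$ has no blow-up sequence. Since $F^{(3)}\ge d^{-2/3}$, this gives
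\[
\max_{|\xi|\le1}\ol G(y,\xi)\le C\big(u(y)-\phi(y)\big)^{2/3}\qquad\text{on }K\cap\ol B.
\]
Along a blow-up sequence for $F^{(1)}$, the left hand side would equal $|P|$. Lemma \ref{lem:key} (i) would then give $d^{-4/3}\le C/d$, which is false as $d\to0$. So $F^{(1)}$ has no blow-up sequence either, and $\ol G(y,\xi)\le C|y-y_0|^3|\xi|$. This contradicts Lemma \ref{lem:core} (i).
\end{proof}

\section{Lipschitz Estimate and Proof of Theorem \ref{thm:2}}\label{sec:4}
Estimates of the following kind go back to \cite{LS}; see also \cite{GMOT}. Lemma \ref{lem:two} gives a short proof under our assumptions.

\begin{lem}\label{lem:lip}
Assume {\rm(H1)} and {\rm(H4)}. For $u_0\in C^2(\T^n)$, equation \eqref{eq} has a solution with initial data $u_0$ which is Lipschitz on $\T^n\times[0,\infty)$.
\end{lem}

\begin{proof}
Let $M=\|H(\cdot,Du_0)\|_{L^\infty}+n\|D^2u_0\|_{L^\infty}$. By (H4) there is $L>\|Du_0\|_{L^\infty}$ such that, for $|p|=L$ and $|\tau|\le M$,
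\begin{equation}\label{eq:LS}
\tau+H(x,p)>0,\qquad\Big|D_x\frac{(n-1)L}{\tau+H(x,p)}\Big|\le1.
\end{equation}
Replace $H(x,p)$ by $H(x,2Lp/|p|)$ for $|p|>2L$. The new Hamiltonian is bounded and Lipschitz, so the standard theory \cite{CIL,G} gives a continuous solution $u$. Comparison with $u_0\pm Mt$ and with translates of $u$ shows that $|u_t|\le M$ and $|Du|\le L+Ct$. It suffices to prove that $|Du|\le L$, since then $u$ solves the original equation.

If this fails, then for some $T,\ep>0$ the function
\[
u(x+\zeta,t)-u(x,t)-L|\zeta|-\frac\ep{T-t}
\]
has a positive maximum, at which $0<t<T$ and $s=|\zeta|>0$. Lemma \ref{lem:two} applies with $p=q=L\zeta/s$. Writing $A_1=\tau+H(x+\zeta,p)$ and $A_0=\tau+H(x,p)$, we get
\[
(1+\gam)^2A_1-A_0<(n-1)\gam^2L/s\qquad\text{for all }\gam\in\R.
\]
The choice $\gam=0$ gives $0<A_1<A_0$. The choice $1+\gam=A_0/A_1$ then gives $s<(n-1)L(1/A_1-1/A_0)$, contrary to \eqref{eq:LS}.
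\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
Let $u_0^j\in C^2(\T^n)$ converge uniformly to $u_0$, and let $u^j$ be the solutions given by Lemma \ref{lem:lip}. By comparison and stability, $u^j$ converges uniformly on $\T^n\times[0,\infty)$ to a solution $u$ with initial data $u_0$. Any continuous solution with these data can be compared with the Lipschitz functions $u^j$, and so equals $u$.

By Theorem \ref{thm:1}, $u^j(\cdot,t)+ct$ converges uniformly to a solution $v^j$ of \eqref{eq:erg}. The constant $c$ does not depend on $j$, since the differences of the $u^j$ are bounded. The sequence $v^j$ is uniformly Cauchy. Its limit $v$ solves \eqref{eq:erg}, and \eqref{lt} holds.
\end{proof}

\end{document}
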